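\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{Thm1}{Theorem 1}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Db}{D^b_{\operatorname{coh}}}
\newcommand{\Dbc}{D^b_{\operatorname{coh,c}}}
\newcommand{\Dp}{D_{\operatorname{perf}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Nat}{Nat}

\begin{document}

\title[Locally-finite functors and free resolutions]{Locally-finite functors on perfect complexes via graded free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Ballard's theorem identifying bounded coherent complexes with proper support, on a quasi-projective scheme over a field, with locally-finite cohomological functors on perfect complexes. The representing complex is built term by term, like a free resolution. The proof needs no compact generation, Brown representability, or resolution of the diagonal.
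\end{abstract}

\maketitle

\section{Introduction}

On a singular scheme, a bounded complex of coherent sheaves need not be perfect, but it can still be recovered from the morphisms it receives from perfect complexes. For a projective scheme, Bondal and Van den Bergh determined which functors arise in this way \cite[theorem A.1]{BvdB}. Ballard made their result into an equivalence of categories and allowed the scheme to be quasi-projective. The following is theorem 3.2 of \cite{Bal}, the main result of that paper.

\begin{Thm1}
For $X$ quasi-projective over a field, the category $\Dbc(X)$ of bounded coherent complexes with proper support is equivalent, by the restricted Yoneda functor, to the category of locally-finite cohomological functors on $\Dp(X)$.
\end{Thm1}

The shortest earlier argument we know is the one in \cite{BvdB,Bal}; see also \cite[tags 0FYB, 0FYD, 0FYG]{Stacks}. It first represents the functor by an unbounded complex of quasi-coherent sheaves. This takes compact generation of the unbounded derived category and Brown representability \cite{Nee96}, Krause's extension theorem for homological functors \cite{Kra00}, and a double dualization \cite{CKN}. It then invokes Beilinson's theorem \cite{Bei} to show that the complex is bounded and coherent. Neeman's generalization to proper schemes \cite{Nee18} has the same two stages and rests on his theory of approximable triangulated categories. Enhanced versions and related coherence criteria are in \cite{BNP,Ros,San}.

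We reverse the two stages, and all of these tools become unnecessary. Given a functor $\phi$, we first show that the graded modules
\[
 N^i=\bigoplus_{j\geq 0}\phi(\OO(-j)[-i])
\]
are finitely generated. This is an application of Nakayama's lemma, and it accounts for boundedness, coherence and proper support together. The usual construction of a free resolution then gives a complex with cohomology modules $N^i$, and its sheafification represents $\phi$. The deepest input is Serre's theorem on the cohomology of projective schemes, and every complex of sheaves that occurs lies in $\Db(X)$.

The ingredients have precedents. Rizzardo \cite{Riz} forms the analogous modules for an exact functor between derived categories, and proves them finitely generated, in order to find the cohomology sheaves of a prospective Fourier--Mukai kernel. The induction in lemma \ref{lem:finite} is a familiar device going back at least to Gulliksen \cite{Gul}; for a recent instance see \cite[appendix A]{GM}. Lemma \ref{lem:resolve} is the textbook construction of \cite[lemma III.12.3]{Har} with a functor in place of the target complex. Attaching cells against a functor is Brown's idea \cite{Bro}, used for compact objects in \cite{BvdB,Rou,Nee18}. Full faithfulness comes from brutal truncation, as in \cite[lemma 3.6]{Bal} and \cite{Kra20}. What we believe to be new is the use of the modules $N^i$ to construct the representing object.

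Section \ref{sec:prelim} fixes notation and lists the standard facts we use. Section \ref{sec:proof} contains the whole proof.

\section{Preliminaries}
\label{sec:prelim}

Let $k$ be a field and $X$ a locally closed subscheme of $\PP^n_k$. We write $\Db(X)$ for the derived category of complexes with bounded coherent cohomology and, as in \cite{Bal}, $[M,M']$ for its morphism spaces. The full subcategory $\Dbc(X)$ consists of the complexes whose cohomology has support proper over $k$. The full subcategory $\Dp(X)$ consists of the \textbf{perfect} complexes, those locally quasi-isomorphic to bounded complexes of vector bundles. The \textbf{brutal truncation} $M^{\geq a}$ is the subcomplex of $M$ formed by the terms of degree at least $a$.

The scheme $X$ is open in its scheme-theoretic closure $\overline X=\Proj A$, where $A$ is a graded quotient of $k[x_0,\dots,x_n]$. Fix homogeneous elements $f_1,\dots,f_r\in A$, of positive degrees $d_1,\dots,d_r$, whose common zero set is $\overline X\setminus X$. Put
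\[
 B=k[f_1,\dots,f_r]\subseteq A.
\]
If $X=\overline X$, one can take the coordinates, and then $B=A$. For a graded $A$-module $N$, let $\wt N$ be the restriction to $X$ of the associated sheaf on $\overline X$. This is an exact functor of $N$, and it sends $A(j)$ to $\OO(j)=\OO_X(j)$.

\begin{thm}[Serre]
\label{thm:serre}
A coherent sheaf on $\overline X$ has finite-dimensional total cohomology. If $\mathcal N$ is the sheaf on $\overline X$ associated to a finitely generated graded $A$-module $N$, then for $j\gg0$ the canonical map $N_j\to H^0(\overline X,\mathcal N(j))$ is bijective and $H^p(\overline X,\mathcal N(j))=0$ for all $p>0$.
\end{thm}

See \cite[2.2.1 and 2.3.1]{EGA}. Extension by zero identifies coherent sheaves on $X$ having proper support with coherent sheaves on $\overline X$ supported inside $X$, and it preserves cohomology. For such sheaves we may therefore apply the theorem on $X$.

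We need three more standard facts.

\begin{enumerate}
\item[(F1)] Given $j_0$, each object of $\Db(X)$ is isomorphic to a bounded above complex whose terms are finite sums of sheaves $\OO(-j)$ with $j\geq j_0$.
\item[(F2)] If $E$ is perfect, there is a $p_0$ such that $[E,\mathcal K[p]]=0$ for all $p\geq p_0$ and all coherent sheaves $\mathcal K$.
\item[(F3)] If $E$ is perfect and $M\in\Dbc(X)$, then $\bigoplus_p[E,M[p]]$ is finite-dimensional.
\end{enumerate}

Fact (F1) holds because $\OO(1)$ is ample, so that every coherent sheaf is a quotient of such a sum. For (F2), note that $[E,\mathcal K[p]]=H^p(X,R\mathcal Hom(E,\mathcal K))$. The cohomology sheaves of $R\mathcal Hom(E,\mathcal K)$ are coherent and lie in a finite range of degrees depending only on $E$, and their cohomology is computed by the \v Cech complex of a fixed finite affine cover. For (F3), apply theorem \ref{thm:serre} to the cohomology sheaves of $R\mathcal Hom(E,M)\in\Dbc(X)$.

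\section{Representing locally-finite cohomological functors}
\label{sec:proof}

\begin{defn}
Let $\phi$ be a contravariant $k$-linear functor from $\Dp(X)$ to vector spaces. It is \textbf{cohomological} if it turns exact triangles into long exact sequences, and \textbf{locally-finite} if $\bigoplus_{i\in\Z}\phi(E[i])$ is finite-dimensional for every $E$. Functors with both properties, and all natural transformations between them, form the category $\Dp(X)^\vee$.
\end{defn}

For $M\in\Db(X)$, let $h_M$ be the restriction of $[-,M]$ to $\Dp(X)$. By (F3), it belongs to $\Dp(X)^\vee$ when $M$ has proper support.

\begin{thm}
\label{thm:main}
The functor $\Dbc(X)\to\Dp(X)^\vee$, $M\mapsto h_M$, is an equivalence.
\end{thm}

We use three lemmas. The first one gives full faithfulness.

\begin{lem}
\label{lem:truncate}
Let $M\in\Db(X)$ be a bounded above complex of vector bundles. Given $E\in\Dp(X)$ and $M'\in\Db(X)$, the maps
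\[
 [E,M^{\geq a}]\to[E,M]\qquad\text{and}\qquad[M,M']\to[M^{\geq a},M']
\]
are bijective for $a\ll0$.
\end{lem}

\begin{proof}
For $a\ll0$, the quotient $M/M^{\geq a}$ has cohomology only in degree $a-1$, so it is isomorphic to $\mathcal K_a[1-a]$ for a coherent sheaf $\mathcal K_a$. It suffices that $[E,\mathcal K_a[p]]$ and $[\mathcal K_a[p],M']$ vanish for $p\geq-a$. The first does so for $a\ll0$ by (F2). The second does so once the cohomology of $M'$ lies in degrees greater than $a$.
\end{proof}

The first bijection says that $h_M$ is the colimit of the functors represented by the perfect complexes $M^{\geq a}$. So, for any contravariant functor $\phi$ from $\Dp(X)$ to vector spaces that is $k$-linear, Yoneda's lemma gives
\begin{equation}
\label{eq:nat}
 \Nat(h_M,\phi)=\varprojlim_{a\to-\infty}\phi(M^{\geq a}).
\end{equation}
Taking $\phi=h_{M'}$ and using the second bijection, we find that $[M,M']\to\Nat(h_M,h_{M'})$ is bijective. In view of (F1), the functor $M\mapsto h_M$ is fully faithful.

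Now fix $\phi\in\Dp(X)^\vee$. For a perfect complex $E$, put
\[
 N^i(E)=\bigoplus_{j\geq0}\phi(E(-j)[-i]),\qquad N(E)=\bigoplus_{i\in\Z}N^i(E).
\]
These are $A$-modules graded by $j$: an element $g\in A_d$ acts by applying $\phi$ to the shifts of $g:E(-j-d)\to E(-j)$. They are contravariant in $E$. By local finiteness, each graded piece $N(E)_j$ is finite-dimensional. We abbreviate $N^i(\OO)$ to $N^i$.

\begin{lem}
\label{lem:finite}
The module $N(\OO)=\bigoplus_iN^i$ is finitely generated over $B$. Hence the $N^i$ are finitely generated over $A$, all but finitely many are zero, and the sheaves $\wt{N^i}$ have proper support.
\end{lem}

\begin{proof}
Put $E_0=\OO$ and choose perfect complexes $E_1,\dots,E_r$ fitting into exact triangles
\[
 E_t\longrightarrow E_{t-1}\xrightarrow{\ f_t\ }E_{t-1}(d_t)\longrightarrow E_t[1].
\]
The complex $E_t$ is acyclic wherever $E_{t-1}$ is acyclic or $f_t$ is invertible. The $f_t$ have no common zero on $X$, so $E_r\cong0$ and $N(E_r)=0$.

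We descend on $t$. Suppose $N(E_t)$ is finitely generated over $B$. For $j\geq d_t$, the triangle gives an exact sequence
\[
 N(E_{t-1})_{j-d_t}\xrightarrow{\ f_t\ }N(E_{t-1})_j\longrightarrow N(E_t)_j.
\]
Thus there is a $B$-linear map $N(E_{t-1})/f_tN(E_{t-1})\to N(E_t)$ whose kernel lies in degrees $0\leq j<d_t$ and is therefore finite-dimensional. Since $B$ is Noetherian, the source of this map has finitely many homogeneous generators. Their homogeneous lifts generate $N(E_{t-1})$ over $B$, by induction on the degree, because $f_t\in B$ has positive degree. On reaching $E_0$ we have the first claim.

Of the remaining claims, only the one about supports needs comment. The module $N^i/(f_1,\dots,f_r)N^i$ is finite-dimensional, so its sheaf on $\overline X$ is zero. By Nakayama's lemma, the sheaf of $N^i$ on $\overline X$ vanishes at every common zero of the $f_t$. Its support is thus a closed subset of $\overline X$ contained in $X$.
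\end{proof}

In what follows, a \textbf{free module} means a finite sum of modules $A(-j)$ with $j\geq0$. Let $G$ be a bounded complex of free modules and let $\xi\in\phi(\wt G)$. A cocycle $z\in(G^i)_j$ is a chain map $A(-j)[-i]\to G$, so it defines a morphism $\wt z:\OO(-j)[-i]\to\wt G$. This morphism is null-homotopic if $z$ is a coboundary. We obtain homomorphisms of graded $A$-modules
\[
 \xi^i:H^i(G)\to N^i,\qquad z\mapsto\phi(\wt z)(\xi).
\]

\begin{lem}
\label{lem:resolve}
There are a bounded above complex $F$ of free modules and elements $\xi_a\in\phi(\wt F^{\geq a})$, $a\in\Z$, compatible under restriction, such that
\[
 \xi_a^i:H^i(F^{\geq a})\to N^i
\]
is bijective for $i>a$ and surjective for $i=a$.
\end{lem}

\begin{proof}
For all $a$ so large that $N^i=0$ for $i\geq a$, take $F^{\geq a}=0$ and $\xi_a=0$. Suppose $G=F^{\geq a}$ and $\xi_a$ have been constructed. We add a term in degree $a-1$.

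The kernel $K$ of $\xi^a_a$ is a graded submodule of $H^a(G)\subseteq F^a$. As $A$ is Noetherian, $K$ is the image of a map $u:U\to F^a$ from a free module. Let
\[
 C=\bigl(U\xrightarrow{\ u\ }F^a\to F^{a+1}\to\cdots\bigr)
\]
be the cone of $u:U[-a]\to G$. In the exact sequence
\[
 \phi(\wt C)\longrightarrow\phi(\wt G)\longrightarrow\phi(\wt U[-a]),
\]
the image of $\xi_a$ has components $\xi_a^a(u(e))=0$, where $e$ runs through the basis of $U$. Hence $\xi_a$ is the restriction of some $\eta\in\phi(\wt C)$.

By lemma \ref{lem:finite}, the module $N^{a-1}$ has homogeneous generators $v_1,\dots,v_s$, say of degrees $j_1,\dots,j_s\geq0$. Put $V=\bigoplus_lA(-j_l)$, so that $v=(v_1,\dots,v_s)$ is an element of $\phi(\wt V[1-a])$. Define
\[
 F^{\geq a-1}=C\oplus V[1-a],\qquad\xi_{a-1}=(\eta,v).
\]
In degrees $i>a$, the cohomology and its map to $N^i$ are unchanged. In degree $a$, the cohomology is now $H^a(G)/K$, which maps bijectively to $N^a$. In degree $a-1$, the basis elements of $V$ are cocycles mapping to the generators $v_l$.
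\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
It remains to represent $\phi$. Take $F$ from lemma \ref{lem:resolve} and put $M=\wt F$. For $a<i$ we have $H^i(F)=H^i(F^{\geq a})\cong N^i$, so $M$ lies in $\Dbc(X)$ by lemma \ref{lem:finite}. By \eqref{eq:nat}, the $\xi_a$ define a natural transformation $\theta:h_M\to\phi$. We show that $\theta$ is an isomorphism.

Consider the maps
\[
 H^i(F)_j\xrightarrow{\ \sigma\ }[\OO(-j)[-i],M]=H^i(X,M(j))\xrightarrow{\ \epsilon\ }H^0(X,\mathcal H^i(M)(j)),
\]
where $\sigma(z)=\wt z$ and $\epsilon$ is the edge map of the hypercohomology spectral sequence. The composite $\epsilon\sigma$ is the canonical map of theorem \ref{thm:serre} for the module $H^i(F)$. Only finitely many of these modules are nonzero. So there is one $j_0\geq0$ such that, for all $j\geq j_0$ and all $i$, the map $\epsilon\sigma$ is bijective and $\mathcal H^i(M)(j)$ has no higher cohomology. For these $j$ the spectral sequence degenerates, so $\epsilon$ is bijective, and hence so is $\sigma$. On the other hand,
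\[
 \theta\sigma:H^i(F)_j\to\phi(\OO(-j)[-i])=N^i_j
\]
is by construction the degree $j$ part of the bijection $\xi_a^i$, for any $a<i$. Therefore $\theta$ is bijective on every shift of $\OO(-j)$ with $j\geq j_0$.

By the five lemma, $\theta$ is then bijective on every bounded complex of finite sums of these line bundles. Finally, let $E$ be any perfect complex. By (F1), we may take $E$ to be a bounded above complex of such sums. By lemma \ref{lem:truncate}, the identity of $E$ factors through some $E^{\geq a}$. So $\theta_E$ is a retract of the bijection $\theta_{E^{\geq a}}$, and is itself bijective.
\end{proof}

\begin{rmk}
The proof of \cite[lemma 3.7]{Bal} treats the direct image along $X\hookrightarrow\PP^n_k$ as an exact functor. This can fail when the embedding is not closed, for instance for the complement of a point in $\PP^2_k$. The issue does not arise above, where proper support follows from finite generation over $B$.
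\end{rmk}

\begin{rmk}
Let $k$ be any commutative Noetherian ring, and read ``$k$-module'' for ``vector space'' and ``finitely generated'' for ``finite-dimensional''. The rings $A$ and $B$ are still Noetherian, and theorem \ref{thm:serre} is proved in \cite{EGA} in this generality. We used nothing else about $k$, so the same proof gives theorem \ref{thm:main} for every locally closed subscheme of $\PP^n_k$. For closed subschemes this is contained in \cite{Nee18}.
\end{rmk}

\begin{thebibliography}{Stacks}

\bibitem[Bal]{Bal} M. R. Ballard, \emph{Derived categories of sheaves on singular schemes with an application to reconstruction}, Adv. Math. \textbf{227} (2011), 895--919; arXiv:0801.2599.

\bibitem[Bei]{Bei} A. A. Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[BNP]{BNP} D. Ben-Zvi, D. Nadler and A. Preygel, \emph{Integral transforms for coherent sheaves}, arXiv:1312.7164.

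\bibitem[BvdB]{BvdB} A. Bondal and M. Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003); arXiv:math/0204218.

\bibitem[Bro]{Bro} E. H. Brown, \emph{Cohomology theories}, Ann. of Math. \textbf{75} (1962), 467--484.

\bibitem[CKN]{CKN} J. D. Christensen, B. Keller and A. Neeman, \emph{Failure of Brown representability in derived categories}, Topology \textbf{40} (2001), 1339--1361.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[GM]{GM} J. O. G\'omez and S. K. Miller, \emph{Integral permutation twisted cohomology: one auspicious twist is all you need}, arXiv:2610.40602.

\bibitem[Gul]{Gul} T. H. Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. \textbf{34} (1974), 167--183.

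\bibitem[Har]{Har} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[Kra00]{Kra00} H. Krause, \emph{Smashing subcategories and the telescope conjecture---an algebraic approach}, Invent. Math. \textbf{139} (2000), 99--133.

\bibitem[Kra20]{Kra20} H. Krause, \emph{Completing perfect complexes}, with appendices by T. Barthel and B. Keller, arXiv:1805.10751.

\bibitem[Nee96]{Nee96} A. Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

\bibitem[Nee18]{Nee18} A. Neeman, \emph{Triangulated categories with a single compact generator, and two Brown representability theorems}, arXiv:1804.02240.

\bibitem[Riz]{Riz} A. Rizzardo, \emph{On the existence of Fourier--Mukai kernels}, arXiv:1210.1419.

\bibitem[Ros]{Ros} G. Rossanigo, \emph{Kernel theorems for rigidly-compactly generated $\infty$-categories}, arXiv:2606.10553.

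\bibitem[Rou]{Rou} R. Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008), 193--256.

\bibitem[San]{San} B. Sanders, \emph{The Serre--Grothendieck finiteness theorem for the cohomology of coherent sheaves}, arXiv:2609.28945.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
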